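\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\La}{\Lambda}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{One equation for the reductions of the modified Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Guan, Chen and Cheng introduced the generalized bigraded modified Toda (GBMT) hierarchy and described its constraint by two equations for the tau functions at every lattice site. We show that one equation at one site is enough. The function $D_{M,N}\log(\tau_{1,0}/\tau_{0,0})-\sum_iq_{i,0}r_{i,0}$ is constant if and only if the GBMT constraint holds up to nonpositive powers of the Lax operators, and a change of spectral parameters and times removes these powers. They do occur, so the earlier description needs a correction. We prove the same theorem for the generalized bigraded Toda hierarchy, and in bilinear form for the constrained KP and modified KP hierarchies with any number of components. The main step is a uniqueness theorem: a solution of the Toda or modified Toda hierarchy is determined by one ratio of adjacent tau functions if and only if its Lax operators do not have constant coefficients.\\
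\textbf{Keywords}: modified Toda hierarchy; multicomponent KP hierarchy; symmetry constraints; tau functions.\\
\textbf{MSC 2020}: 37K10, 35Q51, 35Q53
\end{abstract}

\maketitle

\section{Introduction}

Many soliton equations arise from the KP theory by imposing a constraint on a Lax operator. Such a constraint consists of infinitely many scalar conditions, and it is natural to ask how few of them have to be checked on the tau functions. We answer this question for the reductions of the Toda hierarchy \cite{UT} and of the modified Toda (mToda) hierarchy \cite{RGYC} defined by eigenfunctions, and for their multicomponent versions.

Both hierarchies are written with Lax operators
\[
L_1=u_{-1}\La+\sum_{j\geq0}u_j\La^{-j},\qquad L_2=\bar u_{-1}\La^{-1}+\sum_{j\geq0}\bar u_j\La^{j},\qquad \p_{t_k^{(a)}}L_b=[B_k^{(a)},L_b],
\]
where $\La$ is the shift in $n\in\Z$. Put $\Delta=\La-1$ and $\Delta^*=\La^{-1}-1$. The mToda hierarchy has $B_k^{(1)}=(L_1^k)_{\Delta,\geq1}$, $B_k^{(2)}=(L_2^k)_{\Delta^*,\geq1}$ and two tau functions $\tau_{0,n},\tau_{1,n}$. The Toda hierarchy has $u_{-1}=1$, $B_k^{(1)}=(L_1^k)_{\geq0}$, $B_k^{(2)}=(L_2^k)_{<0}$ and one tau function, which we denote by $\tau_{0,n}$. Eigenfunctions $q_n$ and adjoint eigenfunctions $r_n$ are the solutions of
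\begin{equation}\label{eig}
\p_{t_k^{(a)}}q=B_k^{(a)}(q),\qquad
\p_{t_k^{(a)}}r=\begin{cases}-\big(\Delta^{-1}B_k^{(a)*}\Delta\big)(r)&\text{(mToda)},\\ -B_k^{(a)*}(r)&\text{(Toda)}.\end{cases}
\end{equation}
Throughout, functions are formal power series in the times $\bft$, and tau functions have invertible constant terms.

Fix $M,N\geq1$ and $m\geq0$ pairs $q_i,r_i$ satisfying \eqref{eig}. For $f_1,f_2\in\C((z^{-1}))$ consider the constraints
\begin{align}
f_1(L_1)\,\iota_{\La^{-1}}\Delta^{-1}&=f_2(L_2)\,\iota_\La\Delta^{-1}+\sum_{l\in\Z}\sum_{i=1}^mq_{i,n}\La^lr_{i,n+1}&&\text{(mToda)},\label{GBMT}\\
f_1(L_1)&=f_2(L_2)+\sum_{l\in\Z}\sum_{i=1}^mq_{i,n}\La^lr_{i,n}&&\text{(Toda)},\label{GBT}
\end{align}
where $\iota_{\La^{-1}}\Delta^{-1}=\sum_{j\geq1}\La^{-j}$ and $\iota_\La\Delta^{-1}=-\sum_{j\geq0}\La^j$. For $(f_1,f_2)=(z^M,z^N)$ they define the generalized bigraded mToda (GBMT) hierarchy of Wang, Guan, Chen and Cheng \cite{WGCC} and the generalized bigraded Toda (GBT) hierarchy \cite{LYWC}. Let $D_{M,N}=\p_{t_M^{(1)}}+\p_{t_N^{(2)}}$ and
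\begin{equation}\label{En}
E_n=D_{M,N}\log\frac{\tau_{1,n}}{\tau_{0,n}}-\sum_{i}q_{i,n}r_{i,n},
\end{equation}
with $\tau_{0,n+1}$ in place of $\tau_{1,n}$ in the Toda case. Main result 3 of \cite{WGCC} (we refer to the arXiv version) states that the GBT constraint is equivalent to $E_n=0$ for all $n$, and the GBMT constraint to
\begin{equation}\label{old}
D_{M,N}\Delta\log\tau_{0,n}=-\sum_iq_{i,n}\Delta(r_{i,n}),\qquad D_{M,N}\Delta\log\tau_{1,n}=\sum_i\Delta(q_{i,n})r_{i,n+1}
\end{equation}
for all $n$. We correct this statement and weaken its hypothesis to one equation at one site. Our results are as follows.

{\bf Main result 1.} An mToda solution $(L_1,L_2)$ is determined by the single function $\tau_{1,0}/\tau_{0,0}$ if and only if $L_1,L_2$ do not both have constant coefficients. The same holds for a Toda solution and $\tau_{0,1}/\tau_{0,0}$ (Theorem \ref{unique} and Proposition \ref{nonunique}).

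{\bf Main result 2.} For every mToda or Toda solution, $E_0$ is constant if and only if \eqref{GBMT} or \eqref{GBT}, respectively, holds for some
\begin{equation}\label{tails}
f_1\in z^M+\C[[z^{-1}]],\qquad f_2\in z^N+\C[[z^{-1}]].
\end{equation}
In that case $f_1(L_1)^{1/M}$ and $f_2(L_2)^{1/N}$ solve the GBMT or GBT hierarchy after a triangular linear change of times (Theorem \ref{lax}). The equations \eqref{old} imply that $E_0$ is constant, but they do not imply the GBMT constraint itself (Example \ref{counter}). The condition on $E_0$ cannot be restricted to finitely many times (Example \ref{finite}).

{\bf Main result 3.} For the KP and modified KP (mKP) hierarchies with any number of components, the bilinear equation of the constrained hierarchy is equivalent, in the same sense, to one scalar equation at one site (Theorem \ref{main}).

In one component there is no lattice, and the description of constraints by squared eigenfunctions is classical; see \cite{ANP}. That such a description can be weaker than the Lax constraint was observed for KP by Loris and Willox \cite{LW}. The squared eigenfunction symmetries of the mToda tau functions were constructed in \cite{GWZC}, and bilinear equations of the constrained multicomponent KP hierarchy were given in \cite{FCW}. To our knowledge, the passage from one site to the whole lattice has not been made before. It does not follow from the usual recursion in $n$, which needs two consecutive ratios of tau functions as initial data. We recover the second ratio from the first by Hirota--Miwa identities, and treat separately the solutions for which this fails.

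Section \ref{sec:bil} sets up the bilinear equations and relates the constraints to first-order deformations. Section \ref{sec:unique} proves the uniqueness theorem. The multicomponent constraints are treated in Section \ref{sec:multi}, and the GBMT and GBT hierarchies in Section \ref{sec:lax}. Section \ref{sec:concl} lists some remaining questions.

\section{Bilinear equations and their deformations}\label{sec:bil}

This section fixes one notation for the KP and mKP hierarchies with $s$ components. We then express the constraints through deformations of tau functions, and translate the case $s=2$ into Lax operators.

\subsection{The multicomponent KP and mKP hierarchies}
The main results concern complex coefficients, but the proofs use a commutative algebra $\R$ over a field $\Bbbk$ of characteristic zero. Let $\bft=(\bft^{(1)},\dots,\bft^{(s)})$ and $\F=\prod_{\bn\in\Z^s}\R[[\bft]]$. We regard $h\in\F$ as a function $h(p)=h_\bn(\bft)$ of $p=(\bn,\bft)$. The charge of $p$ is $|\bn|=\sum_an_a$, and $\F_l$ is the part of $\F$ of charge $l$. A \emph{step} is a translation $\st{u}_a=(e_a,[u]_a)$, which adds $1$ to $n_a$ and $(u,u^2/2,\dots)$ to $\bft^{(a)}$.

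With $\epsilon_a(\bn)=(-1)^{n_1+\dots+n_{a-1}}$, the charged free fermions act by \cite{KL}
\[
\big(\psi^{\pm(a)}(z)h\big)(p)=\epsilon_a(\bn)\,z^{\pm n_a-1}e^{\pm\xi(\bft^{(a)},z)}\,h\big(p\mp\st{z^{-1}}_a\big),\qquad \xi(\bft^{(a)},z)=\sum_{k\geq1}t_k^{(a)}z^k.
\]
The only nonzero anticommutators are $\{\psi^{+(a)}(z),\psi^{-(a)}(w)\}=\sum_jz^jw^{-j-1}$. For $F=(f_1,\dots,f_s)\in\R((z^{-1}))^s$ put
\[
\psi^\pm[F]=\sum_a\Res_zf_a\psi^{\pm(a)}(z),\qquad S_F=\sum_a\Res_zf_a\,\psi^{+(a)}(z)\otimes\psi^{-(a)}(z),
\]
and $S=S_{(1,\dots,1)}$. On each component these sums converge for the grading $\deg t_k^{(a)}=k$. Explicitly,
\begin{equation}\label{SF}
\begin{split}
S_F(h\otimes h')(p;p')=\sum_a\epsilon_a(\bn-\bn')\Res_z{}&f_a\,z^{n_a-n_a'-2}e^{\xi(\bft^{(a)}-\bft'^{(a)},z)}\\
&\times h\big(p-\st{z^{-1}}_a\big)\,h'\big(p'+\st{z^{-1}}_a\big).
\end{split}
\end{equation}

The KP hierarchy ($\kappa=0$, $s\geq2$) and the mKP hierarchy ($\kappa=1$, $s\geq1$) are
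\begin{equation}\label{bil}
S(\tau_0\otimes\tau_\kappa)=\kappa\,\tau_1\otimes\tau_0,\qquad \tau_l\in\F_l.
\end{equation}
A \emph{solution} is $\tau=\tau_0$ for $\kappa=0$, or $\tau=\tau_0+\tau_1$ for $\kappa=1$, satisfying \eqref{bil}, with all components $\tau_\bn$ of charge $0$ or $\kappa$ invertible. Multiplication by $c\,e^{\ell(\bft)}\prod_a\gamma_a^{n_a}$, where $\ell$ is linear and $c,\gamma_a\in\R^\times$, preserves \eqref{bil}. Solutions related in this way are called \emph{equivalent}. Put
\[
\eta=e_1\quad(\kappa=1),\qquad \eta=e_1-e_s\quad(\kappa=0).
\]
For $|\bn|=0$, the pair of sites $(\bn,\bn+\eta)$ is called the \emph{link} at $\bn$. For an invertible series $h$, $\log h$ means $\log(h/h(0))$.

\begin{lemma}\label{miwa}
Let $h\in\R[[\bft]]$ and $h^u=h(\bft+[u]_a)$. If $h^u=h$, then $h$ is independent of $\bft^{(a)}$. If $h^{uu'}+h=h^u+h^{u'}$, then $h$ is affine in $\bft^{(a)}$.
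\end{lemma}
\begin{proof}
The coefficient of $u^k$ in $h^u-h$ is $k^{-1}\p_{t_k^{(a)}}h$ plus derivatives of $\p_{t_j^{(a)}}h$ with $j<k$. Induction gives the first claim. In the second case $h^u-h$ is therefore independent of $\bft^{(a)}$, so the first claim applies to every $\p_{t_k^{(a)}}h$.
\end{proof}

The next lemma contains the Hirota--Miwa identities; compare \cite{Miwa,Teo}.

\begin{lemma}\label{HM}
Let $p$ have charge $\kappa-2$ and let $\theta_i=\st{u_i}_{a_i}$, $1\leq i\leq4$. Put $c_{ij}=u_i-u_j$ if $a_i=a_j$, and $c_{ij}=1$ otherwise. If $\kappa=1$, put instead $\theta_4=0$ and $c_{i4}=1$. Then every solution satisfies
\begin{equation}\label{three}
c_{12}c_{34}\,\tau_{[12]}\tau_{[34]}\pm c_{13}c_{24}\,\tau_{[13]}\tau_{[24]}\pm c_{23}c_{14}\,\tau_{[23]}\tau_{[14]}=0,
\end{equation}
where $\tau_{[ij]}=\tau(p+\theta_i+\theta_j)$ and the signs do not depend on the solution.
\end{lemma}
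\begin{proof}
Evaluate \eqref{bil} at $(p+\theta_1+\theta_2+\theta_4;\,p+\theta_3)$ and put $u=z^{-1}$ in \eqref{SF}. The factor $z^{-2}$ turns $\Res_z$ into $\Res_u$. In the $a$-th term, a step $\st{u_i}_a$ of the first argument contributes $(u-u_i)^{-1}$, expanded in $u_i/u$, and $\theta_3$ contributes $u-u_3$ if $a_3=a$. The formal residue is the sum of the residues at the points $u=u_i$. For $\kappa=0$ this gives three terms. For $\kappa=1$ it gives two, and the right side of \eqref{bil} is the third. Clearing denominators gives \eqref{three}.
\end{proof}

We will use \eqref{three} to compare two solutions $\tau$ and $\tilde\tau=G\tau$. The three terms for $\tilde\tau$ are those for $\tau$ multiplied by three factors. If two of the factors agree and the remaining term is not a zero divisor, then all three agree.

\begin{lemma}\label{alllinks}
If $\tau$ and $G\tau$ are solutions and $G_{\bn+\eta}=G_\bn$ on every link, then they are equivalent.
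\end{lemma}
\begin{proof}
Extend $G$ to $\Z^s$ by $G_\bn=G_{\bn-|\bn|e_1}$. It is invariant under $e_1$, and also under $e_s$ if $\kappa=0$. In \eqref{three} take $\theta_3=\st{0}_1$, and $\theta_4=\st{0}_s$ if $\kappa=0$. The last two factors agree, so
\[
G(p+\theta_1+\theta_2)G(p)=G(p+\theta_1)G(p+\theta_2)
\]
for all steps $\theta_1,\theta_2$. By invariance under $e_1$ this holds for $p$ of any charge. Thus $G(p+\theta_1)/G(p)$ is invariant under all steps, and is independent of $p$ by Lemma \ref{miwa}. Taking $u_1=0$ gives $G_\bn=G_{\mathbf 0}\prod_a\gamma_a^{n_a}$. Lemma \ref{miwa} then shows that all first derivatives of $\log G_{\mathbf 0}$ are constant.
\end{proof}

\subsection{Deformations and constraints}
A \emph{deformation} of $\tau$ is a vector $\dot\tau=\omega\tau$ such that $\tau+\varepsilon\dot\tau$ is a solution modulo $\varepsilon^2$. This means that the two expressions
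\begin{equation}\label{kernel}
\K=\kappa\,\dot\tau_1\otimes\tau_0-S(\dot\tau_0\otimes\tau_\kappa)=S(\tau_0\otimes\dot\tau_\kappa)-\kappa\,\tau_1\otimes\dot\tau_0
\end{equation}
agree. We call $\K$ the \emph{kernel} of the deformation. For $|\bn|=0$ we have
\begin{equation}\label{link}
\K(\bn+e_1,\bft;\ \bn+\eta-e_1,\bft)=(\omega_{\bn+\eta}-\omega_\bn)\,\tau_\bn\tau_{\bn+\eta}.
\end{equation}
Indeed, at this point the term $a=1$ of \eqref{SF} contributes $\dot\tau_\bn\tau_{\bn+\eta}$ to $S(\dot\tau_0\otimes\tau_\kappa)$. If $\kappa=0$, the term $a=s$ contributes $-\dot\tau_{\bn+\eta}\tau_\bn$. All other terms have no residue.

Now let $\R=\C$. Choose $\alpha_i,\beta_i\in\C((z^{-1}))^s$, $1\leq i\leq m$, and put
\[
\rho_i=\psi^+[\alpha_i]\tau_0,\qquad \sigma_i=\psi^-[\beta_i]\tau_\kappa.
\]
Every solution of the equations $S(\tau_0\otimes\rho)=\rho\otimes\tau_0$ and $S(\sigma\otimes\tau_\kappa)=\tau_\kappa\otimes\sigma$ used in \cite{WGCC} has this form. To see it, evaluate the second tensor factor of the first equation, and the first factor of the second equation, at one site with zero times. The constraint to be studied is
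\begin{equation}\label{cons}
S_F(\tau_0\otimes\tau_\kappa)=\sum_{i=1}^m\rho_i\otimes\sigma_i.
\end{equation}
For $F=(z^{M_1},\dots,z^{M_s})$ it defines the constrained $s$-component hierarchy. Write $f_a=\sum_kf_{a,k}z^k$ and set
\begin{align*}
J_F&=\sum_a\Big(\sum_{k\geq1}f_{a,k}\p_{t_k^{(a)}}+f_{a,0}\,n_a+\sum_{k\geq1}kf_{a,-k}t_k^{(a)}\Big),\\
A_F&=J_F-\sum_i\psi^+[\alpha_i]\psi^-[\beta_i].
\end{align*}

\begin{proposition}\label{AF}
The vector $A_F\tau=\omega\tau$ is a deformation, with kernel $S_F(\tau_0\otimes\tau_\kappa)-\sum_i\rho_i\otimes\sigma_i$. If all $f_a\in z\C[z]$ and $D=J_F$, then $\omega_{\bn+\eta}-\omega_\bn$ equals
\begin{equation}\label{Ebn}
E_\bn:=D\log\frac{\tau_{\bn+\eta}}{\tau_\bn}-\sum_{i=1}^m\frac{\rho_{i,\bn+e_1}\,\sigma_{i,\bn+\eta-e_1}}{\tau_\bn\tau_{\bn+\eta}}.
\end{equation}
\end{proposition}
\begin{proof}
From the definitions, $[J_F,\psi^{\pm(a)}(z)]=\pm f_a(z)\psi^{\pm(a)}(z)$. For $X=\psi^+[\alpha]\psi^-[\beta]$, the anticommutation relations give $[X,\psi^{+(a)}(z)]=\beta_a(z)\psi^+[\alpha]$ and $[X,\psi^{-(a)}(z)]=-\alpha_a(z)\psi^-[\beta]$. Hence
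\[
[A_F\otimes1,S]=-[1\otimes A_F,S]=S_F-\sum_i\psi^+[\alpha_i]\otimes\psi^-[\beta_i].
\]
Applied to $\tau_0\otimes\tau_\kappa$, the first two members give the two expressions in \eqref{kernel}. This proves the first claim. The part $D$ of $A_F$ gives the first term of \eqref{Ebn}. The remaining part is $A_0$, which gives the second term by \eqref{link} and the first claim for $F=0$.
\end{proof}

\subsection{Lax formulation for two components}\label{sub:two}
Let $s=2$, $\R=\Bbbk$ and $\bn=(n,-n)$. With
\[
\tau_{0,n}=(-1)^{n(n-1)/2}\tau_{(n,-n)},\qquad \tau_{1,n}=(-1)^{n(n-1)/2}\tau_{(n+1,-n)},
\]
equation \eqref{bil} is the mToda bilinear equation for $\kappa=1$ and the Toda one for $\kappa=0$. Let $(d_n,d_n^*)$ be $(\tau_{\bn+\eta},\tau_\bn)$ if $\kappa=1$, and $(\tau_\bn,\tau_{\bn+\eta})$ if $\kappa=0$. Define
\[
\Psi_a(n)=\big(\psi^{+(a)}(z)\tau_0\big)_{\bn+e_1}\big/d_n,\qquad \Psi_a^*(n)=\big(\psi^{-(a)}(z)\tau_\kappa\big)_{\bn+\eta-e_1}\big/d_n^*.
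\]
These are the usual wave functions, up to factors $\pm1$ or $\pm z^{-1}$ and the substitution $z\to z^{-1}$ for $a=2$.

We quote the following facts from \cite{UT,RGYC}; their proofs are formal and valid over $\Bbbk$. The operators defined by $L_a\Psi_a=z\Psi_a$ satisfy the Lax equations, and $\Psi_a,\Psi_a^*$ satisfy \eqref{eig}. Conversely, every solution of the Lax equations with invertible leading coefficients arises in this way, and the wave operators at $\bft=0$ may be prescribed arbitrarily. Equivalent solutions have the same $L_1,L_2$. We call a solution a \emph{vacuum} if all coefficients of $L_1,L_2$ are independent of $n$ and $\bft$.

For a deformation, put
\[
K(n,\bft;n',\bft')=\frac{\K(\bn+e_1,\bft;\ \bn'+\eta-e_1,\bft')}{d_n(\bft)\,d^*_{n'}(\bft')}.
\]
By \eqref{kernel}, $K$ is an eigenfunction in $(n,\bft)$ and an adjoint eigenfunction in $(n',\bft')$. Here we use that constants satisfy \eqref{eig} when $\kappa=1$. In particular $K$ vanishes if it vanishes at $\bft=\bft'=0$. We write $K(\bft)$ for the $\Z\times\Z$ matrix obtained at $\bft'=\bft$, and identify difference operators with matrices. By \eqref{link},
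\begin{equation}\label{diag}
K_{nn}(\bft)=\omega_{\bn+\eta}-\omega_\bn.
\end{equation}

Let $\Pi_a$ be the matrix $\Res_z\Psi_a(n)\Psi_a^*(n')$ at equal times. Counting powers of $z$, we see that $\Pi_1$ is lower triangular with unit diagonal and that $\Pi_2$ is upper triangular. By \eqref{bil}, all entries of $\Pi_1+\Pi_2$ equal $\kappa$. Therefore
\[
(\Pi_1,\Pi_2)=\big(\iota_{\La^{-1}}\Delta^{-1}\La,\ -\iota_\La\Delta^{-1}\La\big)\quad(\kappa=1),\qquad (\Pi_1,\Pi_2)=(1,-1)\quad(\kappa=0).
\]

The functions $q_{i,n}=\rho_{i,\bn+e_1}/d_n$ and $r_{i,n}=\sigma_{i,\bn+\eta-e_1}/d_n^*$ satisfy \eqref{eig}. All solutions of \eqref{eig} are obtained in this way; this is the spectral representation of \cite{LYWC,WGCC}. Indeed, a solution is determined by its values at $\bft=0$. Since $\Psi_1(n)$ and $\Psi_2(n)$ have leading powers $z^n$ and $z^{-n-1}$ there, the two components of $\alpha_i\in(z^{-1}\C[[z^{-1}]])^2$ can be chosen recursively to match the values for $n\geq0$ and for $n<0$. The adjoint case is the same.

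With these $q_i,r_i$, the matrix of the deformation $A_F\tau$ is
\begin{equation}\label{matrix}
K(\bft)=f_1(L_1)\Pi_1+f_2(L_2)\Pi_2-\sum_{l\in\Z}\sum_iq_{i,n}\La^lr_{i,n}.
\end{equation}
Multiplying it on the right by $\La^{-1}$ when $\kappa=1$, we obtain the following extension of the equivalence in \cite{LYWC,WGCC}.

\begin{corollary}\label{dict}
For $s=2$, the constraint \eqref{cons} is equivalent to \eqref{GBMT} if $\kappa=1$, and to \eqref{GBT} if $\kappa=0$. For $F=(z^M,z^N)$, the function \eqref{Ebn} is \eqref{En}.
\end{corollary}

\section{Uniqueness from one ratio of tau functions}\label{sec:unique}

Here $s=2$, and we prove Main result 1. Write $T_{2n}=\tau_{0,n}$, $T_{2n+1}=\tau_{1,n}$, $x=t_1^{(1)}$ and $y=t_1^{(2)}$. Superscripts $u,u'$ denote shifts by $[u]_1,[u']_1$, and superscripts $v,v'$ denote shifts by $[v]_2,[v']_2$. The signs in \eqref{three} can be read off from the solution
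\begin{equation}\label{vac}
\tau_{0,n}=\exp\Big(-\sum_kkt_k^{(1)}t_k^{(2)}\Big),\qquad \tau_{1,n}=\exp\Big(\sum_k\big(t_k^{(1)}+t_k^{(2)}\big)\Big)\tau_{0,n},
\end{equation}
which has $L_1=\La$ and $L_2=\La^{-1}$.

For $\kappa=1$, the triples of steps $(\st{u}_1,\st{u'}_1,\st{0}_1)$, $(\st{v}_2,\st{v'}_2,\st{u}_1)$ and $(\st{u}_1,\st{0}_1,\st{0}_2)$ give
\begin{align}
u'\,T_0^uT_1^{u'}-u\,T_0^{u'}T_1^u&=(u'-u)\,T_0T_1^{uu'},\label{A}\\
T_0^{v'}T_1^{uv}-T_0^vT_1^{uv'}&=(v-v')\,T_2^uT_{-1}^{vv'},\label{B}\\
T_1^uT_2-T_1T_2^u&=u\,T_0T_3^u.\label{C}
\end{align}
For $\kappa=0$ take $\theta_3=\st{0}_1$ and $\theta_4=\st{0}_2$. We get \eqref{A} for the pair $(T_0,T_2)$, the same identity in $v,v'$ for the pair $(T_2,T_0)$, and
\begin{equation}\label{D}
T_0T_0^{uv}-T_0^uT_0^v=-uv\,T_2^uT_{-2}^v.
\end{equation}
All these identities remain true when the indices are shifted by an even integer.

\begin{theorem}\label{unique}
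Let $\tau$ be an mToda or Toda solution over $\Bbbk$ which is not a vacuum. Let $\tilde\tau$ be a solution of the same hierarchy over a $\Bbbk$-algebra $\R$. If $\tilde\tau_{\bn+\eta}/\tilde\tau_\bn=\tau_{\bn+\eta}/\tau_\bn$ on one link, then $\tilde\tau$ is equivalent to $\tau$.
\end{theorem}

We may take $\bn=\mathbf 0$. Put $G_k=\tilde T_k/T_k$ and $G=G_0$. In each case we show that either $\tilde\tau$ is equivalent to $\tau$, or $\tau$ is a vacuum. Lemma \ref{miwa} is used without further mention.

\begin{proof}[Proof for the mToda hierarchy]
By hypothesis $G_1=G$. Put $\phi_k=T_{k+1}/T_k$, and abbreviate $\phi=\phi_0$, $U=\phi_1$, $V=1/\phi_{-1}$. The lowest coefficients of \eqref{B} and \eqref{C} are
\begin{equation}\label{rec}
\phi_{2n+1}=\phi_{2n-1}\,\p_y\log\phi_{2n},\qquad \phi_{2n+2}=-\phi_{2n}\,\p_x\log\phi_{2n+1}.
\end{equation}
So two consecutive $\phi_k$ determine all the others, and $U_x$ is invertible.

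\emph{Step 1: the form of $G$.} Comparing \eqref{A} for the two solutions gives $G^uG^{u'}=GG^{uu'}$, so $\log G$ is affine in $\bft^{(1)}$. Comparing \eqref{B} at $u=0$ gives
\begin{equation}\label{GB}
G^vG^{v'}=G_2\,G_{-1}^{vv'}.
\end{equation}
At $v'=0$ this says $(G/G_{-1})^v=G_2/G$. Hence $\gamma:=G_2/G=G/G_{-1}$ is independent of $\bft^{(2)}$. Now \eqref{GB} becomes $G^vG^{v'}=GG^{vv'}$, so $\log G$ is also affine in $\bft^{(2)}$. Thus $\log G$ is a linear function plus $\sum g_{ij}t_i^{(1)}t_j^{(2)}$, and
\begin{equation}\label{Cdef}
C:=\frac{GG^{uv}}{G^uG^v}=\exp\sum_{i,j\geq1}g_{ij}\frac{u^iv^j}{ij}
\end{equation}
is independent of $\bft$.

\emph{Step 2: an alternative.} At $v'=0$, identity \eqref{B} reads
\begin{equation}\label{B0}
\frac{T_0T_1^{uv}}{T_0^vT_1^u}=1+v\,U^uV^v.
\end{equation}
Since $\tilde U=\gamma U$ and $\tilde V=V/\gamma$, the same identity for $\tilde\tau$ gives
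\begin{equation}\label{key}
C-1=v\,U^uV^v\,(\gamma^u/\gamma-C).
\end{equation}
Suppose that $\gamma^u/\gamma=C$. Then $C=1$, so $\log G$ is linear and $\gamma$ is constant. The solution $G\gamma^{\lfloor k/2\rfloor}T_k$ is equivalent to $\tau$ and agrees with $\tilde T_k$ for $-1\leq k\leq2$. By \eqref{rec} it equals $\tilde\tau$.

Otherwise, choose a $\Bbbk$-linear map $\pi:\R\to\Bbbk$ which, applied to coefficients, does not annihilate $\gamma^u/\gamma-C$. Applying $\pi$ to \eqref{key} exhibits $U^uV^v$ as a quotient of two series over $\Bbbk$ that are independent of $\bft^{(2)}$. So $U^uV^v$ is independent of $\bft^{(2)}$. We show that $\tau$ is then a vacuum.

\emph{Step 3: dependence on $\bft^{(2)}$.} Let $\p=\p_{t_k^{(2)}}$. We have $(\p\log U)^u=-(\p\log V)^v$. The left side does not contain $v$ and the right side does not contain $u$. So $\p\log U=-\p\log V$ is invariant under both shifts, and hence constant. Thus $\log U$ is a linear function of $\bft^{(2)}$ plus a function of $\bft^{(1)}$.

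Divide \eqref{C} by $T_1T_1^u$, and eliminate $T_3^u$ by means of $U_x=-T_0T_3/T_1^2$. This gives
\begin{equation}\label{Uphi}
U^u-U=u\,(U_x)^u\,\phi^u/\phi.
\end{equation}
It follows that $\phi^u/\phi$ is independent of $\bft^{(2)}$. So is $\phi^v/\phi=1+vUV^v$, by \eqref{B0} at $u=0$. Therefore every $\p\log\phi$ is constant. In particular $P:=\p_y\log\phi=UV$ is a nonzero constant.

\emph{Step 4: dependence on $\bft^{(1)}$.} Put $\vartheta(u)=U^u/U$ and $Y=P^{-1}\p_y\log T_0$. The coefficient of $v$ in \eqref{B0} gives $\vartheta(u)=1+Y^u-Y$. Consequently
\[
\vartheta(u)+\vartheta(u')^u=2+Y^{uu'}-Y,\qquad \vartheta(u)\,\vartheta(u')^u=U^{uu'}/U.
\]
Both right sides are symmetric in $u,u'$. So $\vartheta(u)$ is a root of the quadratic polynomial with roots $\vartheta(u')$ and $\vartheta(u)^{u'}$. The ring $\Bbbk[[\bft,u,u']]$ is a domain, and $\vartheta(u)\neq\vartheta(u')$ because $U_x\neq0$. Hence $\vartheta(u)=\vartheta(u)^{u'}$, and $\log U$ is linear in $\bft$. By \eqref{Uphi}, $\phi^u/\phi$ is independent of $\bft$, so $\log\phi$ is linear as well.

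With the constant $Q=-U_x/U$, the recursion \eqref{rec} gives $\phi_{2n}=Q^n\phi$ and $\phi_{2n+1}=P^nU$. If $\ell=\log(\phi U)$, then
\[
\frac{\Psi_1(n+1)}{\Psi_1(n)}=Q^{-1}z\,e^{-\ell([z^{-1}]_1)},\qquad \frac{\Psi_2(n+1)}{\Psi_2(n)}=Pz^{-1}e^{-\ell([z^{-1}]_2)}.
\]
So $\La$ is a series in $L_a$ with constant coefficients, for $a=1,2$. Inverting these series shows that $\tau$ is a vacuum.
\end{proof}

\begin{proof}[Proof for the Toda hierarchy]
Now $G_2=G$. The two versions of \eqref{A} show that $\log G$ is affine in $\bft^{(1)}$ and in $\bft^{(2)}$, so \eqref{Cdef} holds again. Put $X_n=T_{2n+2}/T_{2n}$, $X=X_0$ and $Z=1/X_{-1}$. By \eqref{D},
\begin{equation}\label{Dn}
\frac{T_{2n}T_{2n}^{uv}}{T_{2n}^uT_{2n}^v}=1-uv\,\frac{X_n^u}{X_{n-1}^v}.
\end{equation}
Its coefficient of $uv$ shows that two consecutive $T_{2n}$ determine all the others. For $n=0$ and the two solutions, \eqref{Dn} gives
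\[
C\,(1-uvX^uZ^v)=1-uvX^u\tilde Z^v.
\]
If $\tilde Z=Z$, then $C=1$. So $\log G$ is linear, and $\tilde\tau=G\tau$.

Let $\tilde Z\neq Z$. The series $H(u,v)=(C-1)/(uv)$ is independent of $\bft$, and
\[
H(u,0)=X^u(Z-\tilde Z),\qquad H(0,v)=X(Z-\tilde Z)^v.
\]
Hence $H(0,0)\neq0$, $H(u,0)=H(0,0)X^u/X$ and $H(0,v)=H(0,0)X/X^v$. Apply a linear map $\pi:\R\to\Bbbk$ with $\pi H(0,0)\neq0$. We find that $X^u/X$ and $X^v/X$ are independent of $\bft$, so $\log X$ is linear.

The left side of \eqref{Dn} is then the same for $n=0$ and $n=1$, which gives $(X_1/X_0)^u=(X_0/X_{-1})^v$. Both ratios therefore equal one constant $c$. In particular $\log X_{\pm1}$ are linear, and induction gives $X_n=c^nX$. Again $\Psi_a(n+1)/\Psi_a(n)$ is independent of $n$ and $\bft$, so $\tau$ is a vacuum.
\end{proof}

\begin{proposition}\label{nonunique}
For every vacuum there is a solution with different Lax operators and the same ratio $\tau_\eta/\tau_{\mathbf 0}$.
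\end{proposition}
\begin{proof}
By \eqref{diag} and \eqref{matrix} with $m=0$,
\begin{equation}\label{slopes}
\p_{t_k^{(a)}}\log(\tau_\eta/\tau_{\mathbf 0})=(L_a^k\Pi_a)_{00}.
\end{equation}
Any pair $L_1,L_2$ with constant coefficients solves the Lax equations. For an mToda vacuum, $(L_1^k\Pi_1)_{00}=(L_1^k)_{\geq0}(1)$ is the constant term of $L_1^k$ as a Laurent series in $\Delta^{-1}$. So replacing $\Delta$ by $2\Delta$ in $L_1$ preserves \eqref{slopes}. For a Toda vacuum, replace $\La$ by $2\La$ in $L_2$. The remaining constant factor in the ratio is fixed by an equivalence.
\end{proof}

\section{One equation for the multicomponent constraints}\label{sec:multi}

We now prove Main result 3, by propagating the scalar equation along lines of the lattice. Theorem \ref{unique} does this unless the line carries a vacuum. For a vacuum we use the fact that the sum in \eqref{cons} is finite.

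\begin{lemma}\label{vaclemma}
Let $s=2$, and let $K(\bft)$ be the matrix of a deformation of a vacuum over $\Bbbk$. Suppose that $K(0)$ is a Toeplitz matrix plus a matrix of finite rank. If $K_{00}(\bft)=0$, then $K_{nn}(\bft)=0$ for all $n$.
\end{lemma}
\begin{proof}
The operators $B_k^{(a)}$ have constant coefficients, so \eqref{eig} gives $\p_{t_k^{(a)}}K=[B_k^{(a)},K]$ for both hierarchies. Together with $1$, they span $\Bbbk[\La^{\pm1}]$.

Define a linear functional $\chi$ on $\Bbbk[\lambda^{\pm1},\mu^{\pm1}]$ by $\chi(\lambda^n\mu^{-n'})=K_{nn'}(0)$. The commutator with $\La^i$ corresponds to multiplication by $h_i=\lambda^i-\mu^i$. Since all Taylor coefficients of $K_{00}$ vanish, $\chi$ annihilates all products of the $h_i$, $i\in\Z$. The products
\[
h_ih_j=(\lambda^{i+j}+\mu^{i+j})-(\lambda^i\mu^j+\lambda^j\mu^i)
\]
span the symmetric Laurent polynomials that vanish at $\lambda=\mu$. Every Laurent polynomial has the form $g+h_1g'$ with $g,g'$ symmetric. Hence $\chi$ annihilates the ideal generated by $(\lambda-\mu)^2$.

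This means that $K_{n+1,n'+1}(0)-K_{nn'}(0)=b_{n-n'}$ depends only on $n-n'$. Moreover
\[
0=\chi(h_i)=K_{i,0}(0)-K_{0,-i}(0)=i\,b_i.
\]
So the matrix $(b_{n-n'})$ is $b_0$ times the identity. By hypothesis it has finite rank, and therefore $b_0=0$. Thus $K(0)$ is Toeplitz and commutes with all $B_k^{(a)}$. We conclude that $K(\bft)=K(0)$ and $K_{nn}=K_{00}=0$.
\end{proof}

Next let $s$ be arbitrary and let $\tau$ be a solution over $\C$. Fix $\bn^0$ of charge zero and $2\leq b\leq s$. Let $\Bbbk$ be the fraction field of the ring of complex power series in the times $\bft^{(c)}$, $c\neq1,b$. Define the \emph{slice} $\bar\tau$, a family of series in $\bft^{(1)},\bft^{(b)}$ over $\Bbbk$, as follows.
\begin{itemize}
\item If $\kappa=1$ or $b=s$, put $\bar\kappa=\kappa$ and $\bar\tau_{(k,l)}=\tau_{\bn^0+ke_1+le_b}$.
\item If $\kappa=0$ and $b<s$, put $\bar\kappa=1$ and $\bar\tau_{(k,l)}=\tau_{\bn^0+ke_1+le_b-(k+l)e_s}$.
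\end{itemize}
Here $k+l\in\{0,\bar\kappa\}$. In both cases, the links of $\bar\tau$ are the links of $\tau$ at the sites $\bn^0+j(e_1-e_b)$, $j\in\Z$.

\begin{lemma}\label{slice}
The slice is a two-component solution of type $\bar\kappa$. The slice of $A_F\tau$ is a deformation of it, whose matrix differs from $f_1(\bar L_1)\Pi_1+f_b(\bar L_2)\Pi_2$ by a matrix of finite rank.
\end{lemma}
\begin{proof}
In \eqref{SF} put $\bft'^{(c)}=\bft^{(c)}$ for $c\neq1,b$, and take $\bn\in\bn^0+\Z e_1+\Z e_b$. Take $\bn'$ in the same set in the first case, and in its translate by $-e_s$ in the second. The terms $a=1,b$ form the two-component operator $S_{(f_1,f_b)}$ applied to the slices. In every other term the exponential is $1$ and the explicit power of $z$ is $z^{-2}$, except that it is $z^{-1}$ for $a=s$ in the second case.

For $F=(1,\dots,1)$ these other terms vanish, apart from the exceptional one, which is $-h(p-e_s)h'(p'+e_s)$. It supplies the terms with coefficient $\bar\kappa$ in \eqref{bil} and \eqref{kernel}. So these two equations restrict to the same equations for the slice, and the kernel restricts to the kernel.

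For general $F$, the residue in each term $a\neq1,b$ involves only finitely many coefficients of the two series in $z^{-1}$. It is thus a finite sum of products of a function of $p$ and a function of $p'$. The same is true of $\sum_i\rho_i\otimes\sigma_i$. Proposition \ref{AF} now gives the last claim.
\end{proof}

\begin{theorem}\label{main}
Let $\tau$ be a solution of the $s$-component KP or mKP hierarchy over $\C$. Let $F^0\in(z\C[z])^s$ and $D=J_{F^0}$, and define $E_\bn$ by \eqref{Ebn}. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $E_\bn$ is constant for one site $\bn$ of charge zero.
\item[(b)] $A_{F^0}\tau=\ell\,\tau$ for an affine function $\ell$ of $(\bn,\bft)$.
\item[(c)] The constraint \eqref{cons} holds for some $F\in F^0+\C[[z^{-1}]]^s$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operators $J_{F-F^0}$, for $F$ as in (c), are exactly the linear functions of $(\bn,\bft)$.

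(b)$\Rightarrow$(c). Choose $F$ so that $A_F\tau=c\tau$ with a constant $c$. The kernel \eqref{kernel} of this deformation is zero by \eqref{bil}. By Proposition \ref{AF}, this is \eqref{cons}.

(c)$\Rightarrow$(a). The kernel of $A_F\tau=\omega\tau$ is zero, so $\omega_{\bn+\eta}-\omega_\bn=0$ by \eqref{link}. This difference is $E_\bn$ plus a constant.

(a)$\Rightarrow$(b). Let $c$ be the constant in (a), put $F=F^0-(c,0,\dots,0)$, and write $A_F\tau=\omega\tau$. The set
\[
\Sigma=\{\bn:\ |\bn|=0,\ \omega_{\bn+\eta}=\omega_\bn\}
\]
is then nonempty. Take $\bn^0\in\Sigma$ and $2\leq b\leq s$, and form the slice.

If the slice is not a vacuum, apply Theorem \ref{unique} to it and to the slice of $(1+\varepsilon\omega)\tau$, with $\R=\Bbbk[\varepsilon]/(\varepsilon^2)$. The two are equivalent. So $\omega_{\bn+\eta}-\omega_\bn$ is the same on all links of the slice, and hence zero.

If the slice is a vacuum, then $f_1(\bar L_1)\Pi_1+f_b(\bar L_2)\Pi_2$ is Toeplitz. Lemmas \ref{slice} and \ref{vaclemma}, together with \eqref{diag}, give the same conclusion.

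In either case $\bn^0+\Z(e_1-e_b)\subset\Sigma$. The vectors $e_1-e_b$ generate the lattice of charge zero, so $\Sigma$ is this whole lattice. By Lemma \ref{alllinks} with $G=1+\varepsilon\omega$, the function $\omega$ is affine. Thus (b) holds with $\ell=\omega+cn_1$.
\end{proof}

The same propagation extends the uniqueness theorem to more components.

\begin{corollary}\label{multiunique}
Suppose that none of the functions $\log(\tau_{\bn+\eta}/\tau_\bn)$ is affine in $\bft^{(1)}$. Then any one of the ratios $\tau_{\bn+\eta}/\tau_\bn$ determines $\tau$ up to equivalence.
\end{corollary}
\begin{proof}
By \eqref{slopes}, no slice is a vacuum. If a second solution has the same ratio on one link, Theorem \ref{unique} extends this equality along all slices, and so to all links. Now apply Lemma \ref{alllinks}.
\end{proof}

\section{Equivalent conditions for the GBMT and GBT hierarchies}\label{sec:lax}

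We return to $s=2$ and $F^0=(z^M,z^N)$ to prove Main result 2. Let $K^0$ be the matrix \eqref{matrix} for $F^0$, so that the GBMT or GBT constraint is $K^0=0$.

\begin{theorem}\label{lax}
Take an mToda or Toda solution, with $q_i,r_i$ satisfying \eqref{eig}. Then $E_0$ is constant if and only if \eqref{GBMT} or \eqref{GBT}, respectively, holds for some $f_1,f_2$ of the form \eqref{tails}. In this case:
\begin{enumerate}
\item[(i)] The pair $(f_1,f_2)$ is unique, up to a common additive constant in the Toda case. The GBMT or GBT constraint itself holds if and only if the numbers $K^0_{0n'}(0)$, $n'\in\Z$, vanish.
\item[(ii)] The operators $\hat L_1=f_1(L_1)^{1/M}$ and $\hat L_2=f_2(L_2)^{1/N}$ solve the GBMT or GBT hierarchy, with the same $M,N,m$, in times $\hat t_j^{(a)}=t_j^{(a)}+\sum_{k>j}c_{jk}^{(a)}t_k^{(a)}$ with constant $c_{jk}^{(a)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
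The equivalence follows from Theorem \ref{main} and Corollary \ref{dict}.

(i) Put $g_1=f_1-z^M$ and $g_2=f_2-z^N$. Then $K^0=-g_1(L_1)\Pi_1-g_2(L_2)\Pi_2$. For $k\geq0$, the highest power of $\La$ in $L_1^{-k}\Pi_1$ is $\La^{-k}$, and the lowest power in $L_2^{-k}\Pi_2$ is $\La^{k+\kappa}$. Both have invertible coefficients. So row $0$ of $K^0(0)$ determines the coefficients of $g_1$ and $g_2$ recursively. The one exception is that, for $\kappa=0$, only the difference of the constant terms enters. If the row vanishes, then $K^0=0$.

(ii) Let $\hat z_1=f_1^{1/M}$ and $\hat z_2=f_2^{1/N}$, both with leading term $z$. Expand $z^k=\sum_{j\leq k}c_{jk}^{(a)}\hat z_a^j$, so that $c_{kk}^{(a)}=1$. Then
\[
B_k^{(a)}=\sum_{j=1}^kc_{jk}^{(a)}\hat B_j^{(a)},\qquad \p_{t_k^{(a)}}=\sum_{j=1}^kc_{jk}^{(a)}\p_{\hat t_j^{(a)}},
\]
except that $B_k^{(1)}$ has the extra constant term $c_{0k}^{(1)}$ in the Toda case. There we multiply $q_i$ by $\exp(-\sum_kc_{0k}^{(1)}t_k^{(1)})$ and $r_i$ by the inverse factor, which leaves \eqref{GBT} unchanged. The Lax equations and \eqref{eig} now hold in the new times, and $f_1(L_1)=\hat L_1^M$, $f_2(L_2)=\hat L_2^N$.
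\end{proof}

\begin{remark}
The hypothesis on $E_0$ follows from \eqref{old}. Let $A_{F^0}\tau=\omega\tau$. Formula \eqref{link} for $\kappa=1$ also holds with $e_2$ in place of $e_1$ and $\eta$. Using both versions, we find that \eqref{old} says that $\omega$ takes one value $\omega_0(\bft)$ at all sites of charge $0$, and one value $\omega_1(\bft)$ at all sites of charge $1$. Compare $\tau$ with $(1+\varepsilon\omega)\tau$ in \eqref{C}, and in \eqref{B} at $u=v'=0$. Each time the first and third factors agree. Hence $E_0=\omega_1-\omega_0$ is invariant under both shifts, so it is constant.
\end{remark}

\begin{example}\label{counter}
The series in \eqref{tails} cannot be replaced by $z^M$ and $z^N$. The solution \eqref{vac} is independent of $n$, so it satisfies \eqref{old} with $q_i=r_i=0$. As a Toda solution, it satisfies $E_n=0$ for all $n$. But the GBMT and GBT constraints both imply that $L_1^M-L_2^N$ has finite rank, whereas $\La^M-\La^{-N}$ has infinite rank. So the implication from the tau equations to the constraints in \cite[Main result 3]{WGCC} fails as stated. Its proof inverts $\Delta$ and omits a term independent of $n$, which is supplied by the function $\ell$ of Theorem \ref{main}(b).

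In fact every pair \eqref{tails} occurs. Put $\mathsf B=\La^M+\La^{-N}-2$, and define a vacuum by $f_1(L_1)=f_2(L_2)=\mathsf B$. Since $\mathsf B(\Pi_1+\Pi_2)=0$, it satisfies \eqref{GBMT} or \eqref{GBT} with $m=0$.
\end{example}

\begin{example}\label{finite}
Finitely many times are not enough, even if all sites are used. Let $m=0$ and $j\geq1$. Choose initial wave operators $W_1=1+\sum_{k\geq1}w_k\La^{-k}$ and $W_2=1+\sum_{k\geq1}\bar w_k\La^k$ with
\[
\mathsf BW_1=W_1(\La^M-n\La^{-j}),\qquad \mathsf BW_2=W_2\La^{-N}.
\]
They exist, because these equations prescribe $w_k(n+M)-w_k(n)$ and $\bar w_k(n-N)-\bar w_k(n)$ recursively. At $\bft=0$ we have $\mathsf B\Psi_1=z^M\Psi_1-z^{1-j}\p_z\Psi_1$ and $\mathsf B\Psi_2=z^N\Psi_2$. Applying $\mathsf B$ to $\sum_a\Res_z\Psi_a(n)\Psi_a^*(n')=\kappa$, we get
\[
K^0(n,\bft;n',\bft')=\Res_zz^{1-j}\,\p_z\Psi_1(n,\bft)\,\Psi_1^*(n',\bft')
\]
at $\bft=\bft'=0$. Both sides satisfy \eqref{eig}, so this holds at all times. Now $\Psi_1(n)\Psi_1^*(n)=z^{-1}+O(z^{-2})$ and $\p_z\log\Psi_1=\sum_kkt_k^{(1)}z^{k-1}+O(z^{-1})$. Therefore
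\[
E_n=j\,t_j^{(1)}+\sum_{k>j}k\,t_k^{(1)}\Res_zz^{k-j}\Psi_1(n)\Psi_1^*(n).
\]
All $E_n$ vanish on the subspace where $t_k^{(1)}=0$ for $k\geq j$. Yet none of them is constant, so no constraint with $m=0$ and $f_1,f_2$ as in \eqref{tails} holds.
\end{example}

\section{Conclusions and Discussions}\label{sec:concl}

Among mToda solutions with given eigenfunctions and adjoint eigenfunctions, the equation
\[
D_{M,N}\log\frac{\tau_{1,0}}{\tau_{0,0}}=\sum_{i=1}^mq_{i,0}r_{i,0}+\mathrm{const}
\]
characterizes the GBMT hierarchy up to the change of spectral parameters given by \eqref{tails}. The corresponding statement holds for the GBT hierarchy and for the constrained KP and mKP hierarchies with any number of components.

Theorem \ref{unique} does not refer to a particular constraint. Hence any symmetry of the Toda or mToda hierarchy, discrete or infinitesimal, fixes the Lax operators of a non-vacuum solution as soon as it fixes one ratio of adjacent tau functions.

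Two questions remain. Our proofs need all tau functions to be nonzero, so they do not cover finite or semi-infinite lattices. Also, for $s\geq3$, Corollary \ref{multiunique} gives only a sufficient condition for uniqueness, and we have not determined all the exceptional solutions. Theorem \ref{main} does not depend on that classification.

\end{document}
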